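\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

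\title{The eigenvalues of a product of two Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint law of the real and complex eigenvalues of $AUBU^*$, where $A$ and $B$ are Hermitian matrices of any signature and $U$ is Haar unitary. This solves the randomized multiplicative Horn problem for Hermitian matrices without a positivity assumption. For the product of two independent GUE matrices the eigenvalues form an explicit Pfaffian point process, and we deduce a central limit theorem for the number of real eigenvalues. The proof combines a descent along nonreal eigenvalues with a truncation of character averages to a Weyl chamber.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ and $B$ be Hermitian matrices of size $n$, and let $U$ be a Haar distributed unitary matrix. The randomized Horn problem asks for the law of the eigenvalues of $A+UBU^*$. It is solved by an alternating sum of volumes of polytopes, the continuous form of Steinberg's formula for tensor product multiplicities (see \cite{DRW,Zuber,CMZ}). The multiplicative problem asks the same for $AUBU^*$. When both factors are positive definite, Klyachko \cite{Klyachko} reduced it to the additive problem (see also \cite{ZKF}). When one factor is positive definite, the product is similar to a Hermitian matrix. Products of this kind were solved in the Gaussian case by Forrester, Ipsen and Liu \cite{FIL}, and Kieburg \cite{Kieburg} constructed the spherical transform that governs them in general.

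If both factors are indefinite, the product can have nonreal eigenvalues. Its characteristic polynomial is still real, and the number of real roots is random. The averages of symmetric polynomials in the eigenvalues are classical, but such averages do not determine a measure on complex configurations. To our knowledge the law has not been known in this case, even for two Gaussian factors. In this article we find it for all signatures.

To state the result, write $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $c_n=0!\,1!\cdots(n-1)!$. For $\lambda\in\R^n$ with $\sum\lambda_i=0$, let $\cK(\lambda)$ be the volume of the polytope
\begin{equation}\label{polytope}
\Big\{(t_{ij})_{1\le i,\ i+2\le j\le n}\ :\ t_{ij}\ge0,\quad \sum_{i\le k<j}t_{ij}\le\lambda_1+\dots+\lambda_k\ \text{ for }1\le k<n\Big\}.
\end{equation}
This is the continuous Kostant partition function. For $n=3$ it is $\max(0,\min(\lambda_1,-\lambda_3))$. Let $a,b\in\R^n$ each have distinct nonzero entries. For $y\in\R^n$ with $\prod y_i=\prod a_ib_i$ put
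\begin{equation}\label{steinberg}
S_{a,b}(y)=\frac{c_n}{\Delta(a)\Delta(b)}\sum_{\sigma,\tau}\sgn(\sigma\tau)\,
\cK\Big(\log\frac{a_{\sigma(1)}b_{\tau(1)}}{y_1},\dots,\log\frac{a_{\sigma(n)}b_{\tau(n)}}{y_n}\Big),
\end{equation}
where the sum is over the pairs of permutations for which all $n$ quotients are positive. Put $\eps(y)=\prod_i\sgn(y_i)^{n-i}$. Finally, to a real polynomial
\[
P=t^n-e_1t^{n-1}+\dots+(-1)^ne_n
\]
we attach a vector $x(P)\in\R^n$. To obtain it, replace every nonreal root by its modulus, keep the real roots, and list the resulting $n$ numbers by decreasing absolute value.

\begin{intro}[see Theorem \ref{main}]\label{A}
Let $n\ge3$, and let $A$ and $B$ be invertible Hermitian matrices with simple spectra $a$ and $b$. The characteristic polynomial $P$ of $AUBU^*$ has density
\[
\eps(x(P))\,S_{a,b}(x(P))
\]
with respect to $de_1\cdots de_{n-1}$ on the hyperplane $e_n=\det AB$.
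\end{intro}

One formula thus covers every possible number of real eigenvalues. It does not involve the arguments of the nonreal ones. Hence, given the real eigenvalues and the moduli of the others, these arguments have density proportional to the absolute value of the Vandermonde determinant, whatever $a$ and $b$ are. The law for repeated or zero eigenvalues is the weak limit of the above laws. For $n=2$ the trace is uniform between $a_1b_2+a_2b_1$ and $a_1b_1+a_2b_2$.

For Gaussian factors the answer is a Pfaffian. We normalize the GUE to have density proportional to $\exp(-\frac12\Tr A^2)$. Let $h(x)=K_0(|x|)/\pi$, with $K_0$ the modified Bessel function. This is the density of a product of two independent standard normal variables. Let $w$ be the antisymmetric function on $\R^2$ given almost everywhere by
\begin{equation}\label{w}
w(x,y)=\sgn(x)\int_{|x|}^\infty\Big(1+\frac{xy}{s^2}\Big)h(s)\,h\Big(\frac{xy}{s}\Big)\,ds\qquad(|x|>|y|).
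\end{equation}
For $x\in\R^l$ let $W(x)$ be the antisymmetric matrix $(w(x_i,x_j))$. If $l$ is odd, we border it by a last column $(h(x_i))$ and the corresponding last row.

\begin{intro}[see Theorems \ref{gue}, \ref{correlations} and \ref{clt}]\label{B}
Let $A$ and $B$ be independent GUE matrices of size $n$. On the event that $AB$ has $l$ real eigenvalues $x_1>\dots>x_l$ and $k$ eigenvalues $z_1,\dots,z_k$ in the upper half-plane, ordered by modulus, their joint density is
\[
\frac{2^k}{c_n}\,\big|\Delta(z_1,\bar z_1,\dots,z_k,\bar z_k,x_1,\dots,x_l)\big|\ \Pf W(x)\prod_{j=1}^kh(2|z_j|).
\]
They form a Pfaffian point process with an explicit kernel. The number $N_n$ of real eigenvalues is asymptotically normal, with
\[
\E N_n=\frac{4}{\pi^{3/2}}\sqrt n+O(\log^2n),\qquad \Var N_n\sim2(\sqrt2-1)\,\E N_n .
\]
\end{intro}

Burda, Janik and Waclaw \cite{BJW} derived the macroscopic eigenvalue density of this product by planar diagrams. They found the same rotation invariant law as for a product of two Ginibre matrices. Exact laws at finite size are known for products of complex \cite{AB} and real \cite{APS,FI} Ginibre matrices, and square root laws for the number of real eigenvalues are known in the real case \cite{EKS,Simm}. Those factors are invariant under separate left and right rotations, which Hermitian matrices are not. The closest solved model that we know is the Wilson--Dirac ensemble of Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ}, in which a Gaussian Hermitian matrix is multiplied by a fixed matrix $\diag(\pm1)$. The constant $2(\sqrt2-1)=0.828\ldots$ agrees with the spectral compressibility $0.83$ found numerically for pseudo-Hermitian matrices in \cite{Xiao}.

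The proof of Theorem \ref{A} has two steps. First, a nonreal eigenvalue puts both factors in block anti-triangular form, a form used for Hermitian pencils by Mehl \cite{Mehl}. We compute the Jacobian of this reduction, as Edelman \cite{Edelman} did for the real Schur form. It shows that the density of $P$ is independent of the arguments of the nonreal roots. This descent gives nothing when all roots are real, and the second step deals with that case. We split the average of a character of $\mathrm{GL}_n$ according to the number of nonreal roots, and we write each piece as a moment of a function on $\R^n$. The pieces with nonreal roots vanish on the chamber $|y_1|>\dots>|y_n|$. Truncation to this chamber therefore isolates the totally real piece, and the other pieces are recovered at its walls. Splitting a trace along parabolic subgroups and truncating the terms to cones is a technique from the theory of $p$-adic groups. It is due to Casselman \cite{Casselman} and Clozel \cite{Clozel}, and Kret \cite[\S1]{Kret} carried it out explicitly for spherical functions on $\mathrm{GL}_n$. We prove the version that we need directly.

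Section \ref{s1} contains the descent, and Section \ref{s2} the truncation. Section \ref{s3} treats Gaussian factors. In Section \ref{s4} we count their real eigenvalues, and we find the limit of the nonreal eigenvalues near the origin.

\tableofcontents

\section{Descent computations}\label{s1}

In this section we compute how the density of the characteristic polynomial depends on one pair of nonreal roots.

\subsection{Notations}
Let $\cH_n$ be the space of Hermitian matrices, with the measure $\prod_idA_{ii}\prod_{i<j}d^2A_{ij}$. A function on $\cH_n$ is \emph{invariant} if it is invariant under unitary conjugation. Let $\cP_n$ be the space of real monic polynomials of degree $n$, with the measure $dP=de_1\cdots de_n$. The space $\cP_0$ is a point of mass one. We write $P_X$ for the characteristic polynomial of a matrix $X$.

The polynomial map $(A,B)\mapsto P_{AB}$ from $\cH_n^2$ to $\cP_n$ is a submersion at $(\diag(1,\dots,n),1)$, hence almost everywhere. So $P_{AB}$ has a density whenever $(A,B)$ has one.

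Let $\HH$ be the open upper half-plane, and put $Q_z=(t-z)(t-\bar z)$ for $z\in\HH$. The Jacobian of the multiplication of two monic polynomials is their resultant. Hence
\begin{equation}\label{jac1}
dP=4\,(\im z)\,|R(z)|^2\,d^2z\,dR\qquad\text{for }P=Q_zR .
\end{equation}
If $P$ has $k$ roots in $\HH$ and $l=n-2k$ real roots, we list its roots as $\zeta=(z_1,\bar z_1,\dots,z_k,\bar z_k,x_1,\dots,x_l)$. Then
\begin{equation}\label{jac2}
dP=2^k|\Delta(\zeta)|\,d^2z\,dx,\qquad \Delta(\zeta)=i^k\,|\Delta(\zeta)|\sgn\Delta(x).
\end{equation}
We call $P$ \emph{generic} if its roots are simple and nonzero, and two of them have the same modulus only when they are conjugate.

Let $\Lambda_n$ be the set of integer vectors $m$ with $m_1>\dots>m_n\ge0$, and put $\delta=(n-1,\dots,1,0)$. We write $y^m=\prod y_i^{m_i}$. A \emph{matching} $\mathfrak m$ of a finite set of integers is a possibly empty collection of disjoint pairs $(i<j)$ of its elements. The remaining elements are called \emph{free}.

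\subsection{The partition function}
We need two standard properties of $\cK$.

\begin{lemma}\label{kostant}
Let $n\ge3$. The function $\cK$ is continuous on the hyperplane $\sum\lambda_i=0$, and for $m\in\Lambda_n$ we have
\[
\int e^{-\langle m,\lambda\rangle}\cK(\lambda)\,d\lambda_1\cdots d\lambda_{n-1}=\frac1{\Delta(m)} .
\]
\end{lemma}

\begin{proof}
The polytope \eqref{polytope} is bounded, locally uniformly in $\lambda$. Each inequality that involves $\lambda$ also involves $t_{1n}$, so it is an equality only on a null set. Continuity follows by dominated convergence.

Let $t_{k,k+1}\ge0$ be the difference of the two sides of the $k$-th inequality. Then $\lambda=\sum_{i<j}t_{ij}(\mathbf e_i-\mathbf e_j)$, where $(\mathbf e_i)$ is the standard basis. The change to the variables $(t_{ij})_{i<j}$ has Jacobian one, so the integral is $\prod_{i<j}\int_0^\infty e^{-t(m_i-m_j)}dt$.
\end{proof}

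\subsection{Descent along a nonreal eigenvalue}
Let $n\ge2$. Let $\cV$ be the space of pairs
\[
A=\begin{pmatrix}s&\xi^*&\alpha\\ \xi&A'&0\\ \bar\alpha&0&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&0&\bar\beta\\ 0&B'&\eta\\ \beta&\eta^*&s'\end{pmatrix},
\]
with $s,s'\in\R$, $\alpha,\beta\in\C$, $\xi,\eta\in\C^{n-2}$ and $A',B'\in\cH_{n-2}$. We give it the Lebesgue measure in these entries. For such a pair $AB$ is block upper triangular, with diagonal blocks $\alpha\beta$, $A'B'$ and $\overline{\alpha\beta}$. Let $\cV^+\subset\cV$ be the subset where $\alpha\beta\in\HH$.

\begin{proposition}\label{descent}
Let $A$ and $B$ be independent, with invariant Borel densities $f$ and $g$, and let $F$ be the density of $P_{AB}$. For every Borel function $\Phi\ge0$ on $\HH\times\cP_{n-2}$ we have
\[
\int\Phi(z,R)F(Q_zR)\,d^2z\,dR=\frac{\pi^{2n-3}}{(n-1)!\,(n-2)!}\int_{\cV^+}\Phi(\alpha\beta,P_{A'B'})\,f(A)g(B).
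\]
\end{proposition}

\begin{proof}
Put $U_0=U(1)\times U(n-2)\times U(1)$, and consider the conjugation map
\[
\Psi\colon U(n)\times_{U_0}\cV^+\longrightarrow\cH_n^2 .
\]
Suppose that $AB$ has simple spectrum, and that $ABv=zv$ with $z\in\HH$ and $v\neq0$. Then $Bv\ne0$. Both $v^*Bv$ and $z\,v^*Bv=v^*BABv$ are real, so $v^*Bv=0$. In an orthonormal basis whose first vector is proportional to $v$ and whose last vector is proportional to $Bv$, the pair lies in $\cV^+$ and has $\alpha\beta=z$. Conversely, every basis with this property arises in this way. So the fibre of $\Psi$ over $(A,B)$ is in bijection with the set of eigenvalues of $AB$ in $\HH$.

By equivariance it suffices to compute the Jacobian of $\Psi$ above the identity coset. There it is the determinant of the map $X\mapsto([X,A],[X,B])$ modulo $\cV$, where
\[
X=\begin{pmatrix}0&-p^*&-\bar c\\ p&0&q\\ c&-q^*&0\end{pmatrix},\qquad p,q\in\C^{n-2},\quad c\in\C .
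\]
The four blocks that matter are
\begin{align*}
[X,A]_{23}&=\alpha p-A'q+\bar c\,\xi, & [X,A]_{33}&=2\re(c\alpha),\\
[X,B]_{21}&=\beta q-B'p-c\,\eta, & [X,B]_{11}&=-2\re(c\bar\beta).
\end{align*}
The two on the right depend only on $c$, with determinant $\pm4\im(\alpha\beta)$. For $c=0$ the two on the left are complex linear in $(p,q)$, with complex determinant $\det(\alpha\beta-A'B')$. So the Jacobian is $J(\alpha\beta,P_{A'B'})$, where $J(z,R)=4(\im z)|R(z)|^2$ is the factor in \eqref{jac1}. In the coordinates $(p,c,q)$, the volume of $U(n)/U_0$ is the product of the volumes $\pi^{n-1}/(n-1)!$ and $\pi^{n-2}/(n-2)!$ of two projective spaces.

The function $J$ is nonzero almost everywhere on both sides. Consider the expectation of the sum of $(\Phi/J)(z,P_{AB}/Q_z)$ over the eigenvalues $z\in\HH$ of $AB$. By \eqref{jac1} it is the left hand side of the statement. By the change of variables $\Psi$ it is the right hand side.
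\end{proof}

\begin{corollary}\label{angles}
In the situation of Proposition \ref{descent} there are functions $F^{(k)}(r_1,\dots,r_k;x_1,\dots,x_l)$, symmetric in each group of variables, such that almost everywhere
\[
F\Big(Q_{z_1}\cdots Q_{z_k}\prod_i(t-x_i)\Big)=F^{(k)}(|z_1|,\dots,|z_k|;x_1,\dots,x_l).
\]
\end{corollary}

\begin{proof}
Conjugating $A$ alone by $\diag(1,\dots,1,e^{i\vartheta})$ rotates $\alpha$ and fixes the other coordinates of $\cV$. So $f(A)g(B)$ does not depend on the argument of $\alpha$. By Proposition \ref{descent}, $F(Q_zR)$ agrees almost everywhere with a function of $|z|$ and $R$. Apply this to each $z_j$ in turn.
\end{proof}

\section{Characters and truncation}\label{s2}

In this section we recover the density from the averages of characters.

\subsection{Character averages}
For $m\in\Lambda_n$ and $P\in\cP_n$ with roots $\zeta$, put $\chi_m(P)=\det(\zeta_i^{m_j})/\Delta(\zeta)$. Then $X\mapsto\chi_m(P_X)$ is the character of an irreducible polynomial representation of $\mathrm{GL}_n(\C)$, of dimension $\Delta(m)/c_n$. By Schur's lemma, the average of this representation over the matrices $UBU^*$ is a scalar. Hence, if $A$ and $B$ have spectra $a$ and $b$,
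\begin{equation}\label{schur}
\E\,\chi_m(P_{AUBU^*})=\frac{c_n\det(a_i^{m_j})\det(b_i^{m_j})}{\Delta(a)\Delta(b)\Delta(m)} .
\end{equation}
On the other hand, for a function $F$ on $\cP_n$, Equation \eqref{jac2} gives
\begin{equation}\label{strata}
\int\chi_mF\,dP=\sum_{2k+l=n}\frac{(2/i)^k}{k!\,l!}\int_{\HH^k\times\R^l}\det(\zeta_i^{m_j})\,\sgn\Delta(x)\,F\,d^2z\,dx .
\end{equation}

Until Theorem \ref{main} we assume that $n\ge3$ and that the spectra are random, as follows. Let $\varphi_1$ and $\varphi_2$ be continuous probability densities on $\R^n$, compactly supported in the set of strictly decreasing vectors with nonzero entries. Let $A$ and $B$ be independent invariant matrices whose spectra $a$ and $b$ have these densities. Then $A$ and $B$ have bounded densities, compactly supported in the invertible matrices. Let $F$ be the density of $P_{AB}$.

For $y\in(\R^\times)^n$ define
\[
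\bar S(y)=\int S_{a,b}(y)\,\varphi_1(a)\varphi_2(b)\,\frac{da\,db_1\cdots db_{n-1}}{|a_1\cdots a_n\,b_1\cdots b_{n-1}|},
\]
where $b_n$ is determined by $\prod a_ib_i=\prod y_i$. By Lemma \ref{kostant} the function $\bar S$ is continuous.

\begin{lemma}\label{spectral}
For $m\in\Lambda_n$ we have $\E\chi_m(P_{AB})=\int y^m\bar S(y)\,dy$, and the integral converges absolutely.
\end{lemma}

\begin{proof}
If we use $b_n$ as a variable in place of $y_n$, the integral becomes the average over $(a,b)$ of
\[
\int y^mS_{a,b}(y)\,\frac{dy_1\cdots dy_{n-1}}{|y_1\cdots y_{n-1}|} .
\]
In the term $(\sigma,\tau)$ of \eqref{steinberg} substitute $y_i=a_{\sigma(i)}b_{\tau(i)}e^{-\lambda_i}$. By Lemma \ref{kostant}, the integral of $y^m\cK$ converges absolutely to $\prod_i(a_{\sigma(i)}b_{\tau(i)})^{m_i}/\Delta(m)$. Summing over $\sigma$ and $\tau$ gives \eqref{schur}.
\end{proof}

The next lemma lets us expand the determinant in \eqref{strata} term by term.

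\begin{lemma}\label{integrable}
The functions $F^{(k)}$ are integrable for the measure $dr\,dx$. They vanish almost everywhere outside a compact set on which no coordinate is zero.
\end{lemma}

\begin{proof}
The second statement holds because $AB$ and its inverse are bounded. By \eqref{jac2}, the first then amounts to $\E|\Delta(\zeta)|^{-1}<\infty$.

A theorem of Harish-Chandra (see \cite[\S7.3]{Wallach}) says that $|D|^{-1/2}$ is locally integrable on a real reductive Lie algebra, where the discriminant $D$ is the product of all the roots. Let $\iota$ be a diagonal matrix of signs. On the indefinite unitary Lie algebra $\{i\iota C:C\in\cH_n\}$, the function $|D|^{1/2}$ is $|\Delta|$ evaluated at the eigenvalues of $\iota C$. Now write $A=\gamma\iota\gamma^*$, with $\gamma$ in a fixed compact subset of $\mathrm{GL}_n(\C)$. Then $AB$ is similar to $\iota\gamma^*B\gamma$. Given $A$, the matrix $\gamma^*B\gamma$ has a density whose size and support are bounded independently of $A$. So the expectation is finite.
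\end{proof}

\subsection{Unfolding the nonreal roots}
Let $p>q\ge0$ be integers, and let $\phi$ be a function on $(0,\infty)$ with $r^{p+q+1}\phi(r)$ integrable. Then
\begin{align}
\frac2i\int_\HH(z^p\bar z^q-z^q\bar z^p)\,\phi(|z|)\,d^2z
&=4\,\frac{1-(-1)^{p+q}}{p-q}\int_0^\infty r^{p+q+1}\phi(r)\,dr\label{pair}\\
&=\iint_{0<y/y'<1}2\sgn(y')\,y^p{y'}^{q}\,\phi\big(\sqrt{yy'}\big)\,dy\,dy'.\label{unfold}
\end{align}
For the first equality use polar coordinates. For the second put $(y,y')=\pm(re^{-t},re^t)$ with $t>0$, so that $dy\,dy'=2r\,dr\,dt$. The last integral converges absolutely because $p>q$.

Let $\mathfrak m$ be a matching of $\{1,\dots,n\}$. We write $\sgn\mathfrak m$ for the sign of the permutation that lists first its pairs and then its free indices in increasing order. We write $y_{\rm fr}$ for the vector of free coordinates of $y$, in the same order. Put
\begin{equation}\label{Xi}
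\Xi(y)=\sum_{\mathfrak m}\sgn\mathfrak m\cdot\sgn\Delta(y_{\rm fr})\cdot F^{(|\mathfrak m|)}\big((\sqrt{y_iy_j})_{(i<j)\in\mathfrak m};y_{\rm fr}\big)\prod_{(i<j)\in\mathfrak m}2\sgn(y_j),
\end{equation}
where the sum is over the matchings such that $0<y_i/y_j<1$ for all $(i<j)\in\mathfrak m$.

\begin{proposition}\label{identity}
We have $\Xi=\bar S$ almost everywhere.
\end{proposition}

\begin{proof}
Expand the determinant in \eqref{strata} along the pairs of rows $(z_j,\bar z_j)$, and expand the remaining minor into monomials. By symmetry the factor $k!\,l!$ cancels, and one term remains for each matching of the columns. By Corollary \ref{angles} we may apply \eqref{unfold} to each pair $(i<j)$, with $(p,q)=(m_i,m_j)$. This gives $\E\chi_m(P_{AB})=\int y^m\,\Xi(y)\,dy$, with absolute convergence by Lemma \ref{integrable}. Together with Lemma \ref{spectral} we obtain
\[
\int y^{m-\delta}\,d\nu=0\quad(m\in\Lambda_n),\qquad\text{where }d\nu=y^\delta(\Xi-\bar S)\,dy .
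\]

The products $v_k=y_1\cdots y_k$, for $1\le k\le n$, are global coordinates on $(\R^\times)^n$. The functions $y^{m-\delta}$ are exactly the monomials in $v_1,\dots,v_n$. We claim that the $v_k$ are bounded on the support of $\nu$. For $\bar S$ this holds because $\cK(\lambda)\ne0$ forces $\lambda_1+\dots+\lambda_k\ge0$. For a term of $\Xi$, each free index contributes a bounded factor to $v_k$. A pair $(i<j)$ contributes $y_iy_j$, or $y_i$, or nothing, and here $y_i^2<y_iy_j$ is bounded. This proves the claim. The finite signed measure $\nu$ now vanishes by the Weierstrass approximation theorem.
\end{proof}

\subsection{Truncation to the chamber}

\begin{proposition}\label{truncation}
For almost all $P\in\cP_n$ we have $F(P)=\eps(x(P))\,\bar S(x(P))$.
\end{proposition}

\begin{proof}
Let $P$ be generic and put $x=x(P)$. If all roots are real, then $|x_1|>\dots>|x_n|$. Only the empty matching occurs in $\Xi(x)$, and $\sgn\Delta(x)=\eps(x)$. So in this case the statement is Proposition \ref{identity}.

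In general the nonreal roots occupy disjoint pairs of adjacent positions $(i,i+1)$, for $i$ in a set $I$, and $x_i=x_{i+1}>0$ there. Choose small numbers $t_i>0$ for $i\in I$. For $I'\subset I$ let $y^{I'}$ be obtained from $x$ by replacing $(x_i,x_{i+1})$ with
\[
(x_ie^{-t_i},x_ie^{t_i})\quad\text{if }i\in I',\qquad (x_ie^{t_i},x_ie^{-t_i})\quad\text{if }i\in I\setminus I'.
\]
The only pairs $i<j$ with $|y^{I'}_i|<|y^{I'}_j|$ are the $(i,i+1)$ with $i\in I'$. So the matchings in $\Xi(y^{I'})$ correspond to the subsets $I''\subset I'$, and they all have sign $1$. Deleting two adjacent positive entries of a vector does not change $\eps$. Hence $\sgn\Delta(y_{\rm fr})=(-1)^{|I'\setminus I''|}\eps(x)$. By symmetry, the value $F_{I''}$ of $F^{(|I''|)}$ that occurs in \eqref{Xi} does not depend on $I'$. Moreover $F_I=F(P)$. Therefore
\[
\sum_{I'\subset I}\Xi(y^{I'})=\eps(x)\sum_{I''\subset I}2^{|I''|}F_{I''}\sum_{I''\subset I'\subset I}(-1)^{|I'\setminus I''|}=2^{|I|}\eps(x)F(P).
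\]

Each $y^{I'}$ is a local diffeomorphism as a function of the real roots, the moduli and the $t_i$. By Proposition \ref{identity} and Fubini's theorem, for almost all $P$ we may replace $\Xi$ by $\bar S$ for almost all small $(t_i)$. Let $(t_i)$ tend to $0$ through such values. Since $\bar S$ is continuous, the left hand side tends to $2^{|I|}\bar S(x)$.
\end{proof}

\begin{theorem}\label{main}
Let $n\ge3$, and let $A,B\in\cH_n$ be fixed invertible matrices with simple spectra $a,b$. For every continuous compactly supported function $\phi$ on $\cP_n$ we have
\[
\E\,\phi(P_{AUBU^*})=\int_{e_n=\det AB}\phi(P)\,\eps(x(P))\,S_{a,b}(x(P))\,de_1\cdots de_{n-1}.
\]
\end{theorem}

\begin{proof}
Both sides are symmetric in $a$ and in $b$, so we may take these vectors decreasing. Integrate both sides against $\varphi_1(a)\varphi_2(b)$. The left hand side gives $\int\phi F\,dP$. On the right use $e_n$ as a variable in place of $b_n$. Since $\prod x_i(P)=e_n$, we get $\int\phi(P)\eps(x(P))\bar S(x(P))\,dP$. By Proposition \ref{truncation} the two results agree, for all $\varphi_1$ and $\varphi_2$.

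It remains to see that both sides are continuous in $(a,b)$. This is clear on the left. On the right the integrand is bounded, locally uniformly in $(a,b)$, and it is continuous wherever $P$ is generic. Almost all points of a hyperplane $e_n=c\neq0$ are generic. Indeed, the discriminant vanishes only on a null subset of it. Elsewhere the roots are local coordinates, and the hyperplane is given by a linear relation with positive coefficients between the logarithms of their moduli. The equality of two of these moduli is an independent relation. Dominated convergence finishes the proof.
\end{proof}

\section{The product of two Gaussian matrices}\label{s3}

From now on $A$ and $B$ are independent GUE matrices of size $n$, and $F_n$ is the density of $P_{AB}$. We determine $F_n$ by the same two tools, descent and character averages.

\subsection{The recursion}
The GUE density is $Z_n^{-1}\exp(-\frac12\Tr A^2)$, with $Z_n=(2\pi)^{n/2}\pi^{n(n-1)/2}$. Its unordered eigenvalues have density $\Delta(a)^2/(n!\,c_n)$ with respect to the standard Gaussian measure on $\R^n$. We have $F_0=1$ and $F_1(t-x)=h(x)$.

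\begin{lemma}\label{recursion}
For $n\ge2$ we have, almost everywhere,
\[
F_n(Q_zR)=\frac{h(2|z|)}{(n-1)!\,(n-2)!}\,F_{n-2}(R).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{descent}. The integral of $f(A)$ over $s$ and $\xi$ is $(2\pi)^{-1/2}\pi^{1-n}e^{-|\alpha|^2}$ times the GUE density of $A'$, and similarly for $B$. The image of $e^{-|\alpha|^2-|\beta|^2}d^2\alpha\,d^2\beta$ under $z=\alpha\beta$ is $2\pi K_0(2|z|)\,d^2z$. Multiplying the constants gives the statement.
\end{proof}

\begin{lemma}\label{two}
For almost all $x>y$ we have $F_2((t-x)(t-y))=w(x,y)$.
\end{lemma}

\begin{proof}
Given the spectra, $e_1=a_1b_2+a_2b_1+|U_{11}|^2\Delta(a)\Delta(b)$, and $|U_{11}|^2$ is uniform on $[0,1]$. So $e_1$ has density
\[
\big(\mathbf 1[e_1<a_1b_1+a_2b_2]-\mathbf 1[e_1<a_1b_2+a_2b_1]\big)\big/\Delta(a)\Delta(b).
\]
Multiply by $\frac14\Delta(a)^2\Delta(b)^2$ and average over independent standard normal $a_i,b_i$. Exchanging $b_1$ and $b_2$ shows that the two terms contribute equally. The variables $X=a_1b_1$ and $Y=a_2b_2$ are independent with density $h$, and $e_2=XY$. In $\Delta(a)\Delta(b)=X+Y-a_1b_2-a_2b_1$ the last two terms are odd under $(a_1,b_1)\mapsto(-a_1,-b_1)$, so they drop out. Thus
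\[
F_2=\frac12\int_{s+e_2/s>e_1}\Big(s+\frac{e_2}s\Big)h(s)\,h\Big(\frac{e_2}s\Big)\frac{ds}{|s|}.
\]
The integrand is odd in $s$, so we may replace $e_1$ by $|e_1|$. For $e_1=x+y$ and $e_2=xy$ the domain is then the union of the interval $(\max(|x|,|y|),\infty)$ and its image under $s\mapsto e_2/s$. The two parts contribute equally, and we obtain \eqref{w}.
\end{proof}

Since $h(x)\le C|x|^{-1/4}e^{-|x|/2}$, we have
\begin{equation}\label{wbound}
|w(x,y)|\le C|xy|^{-1/4}e^{-\max(|x|,|y|)/2}.
\end{equation}

\subsection{The joint density}
Let $\mu_j$ be the $j$-th moment of a standard normal variable, so that $\int x^jh(x)\,dx=\mu_j^2$. Put $\gamma_j=\mu_j$ for even $j$ and $\gamma_j=\mu_{j+1}$ for odd $j$. Define
\[
\Omega_{pq}=\frac{\gamma_p^2\gamma_q^2}{p-q}\quad\text{if $p-q$ is odd},\qquad\Omega_{pq}=0\quad\text{otherwise}.
\]

\begin{lemma}\label{moments}
For $m\in\Lambda_n$ we have $c_n\E\chi_m(P_{AB})=\Pf(\Omega_{m_im_j})$, where for odd $n$ the matrix is bordered by a last column $(\mu_{m_i}^2)$.
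\end{lemma}

\begin{proof}
By \eqref{schur} and Andr\'eief's identity, the left hand side is $\det(\mu_{m_j+n-i})^2/\Delta(m)$. Let $m'$ and $m''$ be the lists of odd and of even entries of $m$. Both sides vanish unless $m'$ has length $\lfloor n/2\rfloor$, and in that case the determinant splits into two blocks. The quotient $\mu_{j+2k}/\gamma_j$ for even $j$, and the quotient $\mu_{j+2k+1}/\gamma_j$ for odd $j$, are monic polynomials of degree $k$ in $j$. Hence the left hand side is
\[
\frac{\Delta(m')^2\Delta(m'')^2}{\Delta(m)}\prod_i\gamma_{m_i}^2 .
\]

Let $n=2N$. Both sides are alternating in $m$, so we may reorder $m$ as $(m'_1,m''_1,m'_2,m''_2,\dots)$. Then $\Delta(m)=(-1)^{N(N-1)/2}\Delta(m')\Delta(m'')\prod_{i,j}(m'_i-m''_j)$, and the Pfaffian is $\det(\Omega_{m'_im''_j})$. After removal of the factors $\gamma_{m_i}^2$, the statement is Cauchy's formula for $\det(1/(m'_i-m''_j))$. For odd $n$, apply this rational identity with an additional odd entry $m_{n+1}$, multiply by $-m_{n+1}$, and let $m_{n+1}$ tend to infinity.
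\end{proof}

We use de Bruijn's integration formula \cite{deBruijn} in the form adapted to real and complex roots (cf.\ \cite{BS}), and we write it in an exterior algebra. Fix $m\in\Lambda_n$. Take anticommuting generators $\theta_{m_1},\dots,\theta_{m_n}$, followed by one more generator $\theta_*$ if $n$ is odd. For even $n$ the terms with $\theta_*$ below are omitted. Let $\cB(X)$ be the coefficient in $X$ of the product of all generators, in this order. Put $\theta(\zeta)=\sum_j\zeta^{m_j}\theta_{m_j}$ and $\omega(z)=-2i\,h(2|z|)$, and define
\begin{equation}\label{Omega}
\Omega=\frac12\iint w(x,y)\theta(x)\theta(y)\,dx\,dy+\int_\HH\omega(z)\theta(z)\theta(\bar z)\,d^2z+\int h(x)\theta(x)\theta_*\,dx .
\end{equation}

\begin{theorem}\label{gue}
For $P=Q_{z_1}\cdots Q_{z_k}\prod_{i=1}^l(t-x_i)$ with $x_1>\dots>x_l$ we have, almost everywhere,
\[
F_n(P)=c_n^{-1}\Pf W(x)\prod_{j=1}^kh(2|z_j|).
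\]
\end{theorem}

\begin{proof}
Let $\tilde F_n$ be the right hand side. The cases $n\le2$ follow from Lemmas \ref{recursion} and \ref{two}.

Insert $\tilde F_n$ in \eqref{strata}. All terms converge absolutely by \eqref{wbound}. We have $\theta(\zeta_1)\cdots\theta(\zeta_n)=\det(\zeta_i^{m_j})\,\theta_{m_1}\cdots\theta_{m_n}$. For even $l$, the product $\Pf W(x)\,\theta(x_1)\cdots\theta(x_l)$ is the sum of $\prod w(x_i,x_j)\theta(x_i)\theta(x_j)$ over the perfect matchings, without signs. For odd $l$ the same holds with a last factor $\theta_*$, which is matched to some $x_i$ with weight $h(x_i)$. So the sum \eqref{strata} is the top term of an exponential series:
\begin{equation}\label{debruijn}
c_n\int\chi_m\tilde F_n\,dP=\cB(e^\Omega).
\end{equation}
The right hand side is the Pfaffian of the coefficients of $\Omega$. The coefficient of $\theta_p\theta_*$ is $\mu_p^2$. The coefficient of $\theta_p\theta_q$ depends only on $p$ and $q$, so the case $n=2$ and Lemma \ref{moments} show that it is $\Omega_{pq}$. By Lemma \ref{moments} again, $F_n-\tilde F_n$ is orthogonal to all $\chi_m$.

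By induction and Lemma \ref{recursion}, $F_n-\tilde F_n$ vanishes at almost all polynomials with a nonreal root. On the real roots it defines a symmetric signed measure $(F_n-\tilde F_n)|\Delta(x)|\,dx$ on $\R^n$. The $\chi_m$ span the symmetric polynomials, so all moments of this measure vanish. It also integrates $e^{c|x|}$ for some $c>0$, by \eqref{wbound} and because the eigenvalues of $AB$ are bounded by $\frac12\Tr(A^2+B^2)$. Therefore it is zero.
\end{proof}

\subsection{The correlation functions}
We now take $m=\delta$. For $0\le j<n$ put
\[
g_j=\prod_{i=1}^ji^{(-1)^{i-1}}=\frac{1\cdot3\cdot5\cdots}{2\cdot4\cdot6\cdots},\qquad j^*=n-1-j,\qquad u_j=g_jg_{j^*}.
\]
Note that $g_j/\gamma_j^2=1/j!$. From here on, $p$ denotes an odd index and $q$ an even index. They lie in $[0,n-1]$ unless we say otherwise. Let $M$ be the matrix
\[
M_{pq}=\frac{\sqrt{u_pu_q}}{p-q}.
\]

\begin{lemma}\label{orthogonal}
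For even $n$ the matrix $M$ is orthogonal. For odd $n$ it becomes orthogonal when we add the row $M_{*q}=-\sqrt{u_q}$.
\end{lemma}

\begin{proof}
The function $\varrho(t)=\prod_p(t-p)/\prod_q(t-q)$ has residue $(-1)^{n-1}u_q$ at $q$, and $|\varrho'(p)|=1/u_p$. So $\sum_qu_q/(t-q)$ equals $1-\varrho(t)$ for even $n$, and $\varrho(t)$ for odd $n$. This sum takes the same value at all points $p$, which gives $\sum_qu_q/((p-q)(p'-q))=0$ for $p\neq p'$. Differentiating gives $\sum_qu_q/(p-q)^2=1/u_p$. For odd $n$ we have in addition $\sum_qu_q/(p-q)=0$, and $\sum_qu_q=1$ from the behaviour at infinity.
\end{proof}

Put $\langle X\rangle=\cB(Xe^\Omega)/\cB(e^\Omega)$. For $x\in\R$ and $z\in\HH$ put
\[
\psi(x)=\int w(x,y)\theta(y)\,dy+h(x)\theta_*,\qquad\psi(z)=\omega(z)\theta(\bar z).
\]
We set $w(\zeta,\zeta')=0$ if $\zeta$ or $\zeta'$ lies in $\HH$.

\begin{theorem}\label{correlations}
The eigenvalues of $AB$ in $\R\sqcup\HH$ have the correlation functions
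\[
\rho(\zeta_1,\dots,\zeta_s)=\Pf\begin{pmatrix}
\langle\theta(\zeta_i)\theta(\zeta_j)\rangle&\langle\theta(\zeta_i)\psi(\zeta_j)\rangle\\
\langle\psi(\zeta_i)\theta(\zeta_j)\rangle&\langle\psi(\zeta_i)\psi(\zeta_j)\rangle-w(\zeta_i,\zeta_j)
\end{pmatrix}_{1\le i,j\le s}
\]
with respect to $dx$ and $d^2z$. Up to antisymmetry, the only nonzero pairings of generators are
\begin{equation}\label{pairings}
\langle\theta_p\theta_q\rangle=\frac{g_{p^*}g_{q^*}}{(p-q)\,p!\,q!},\qquad\langle\theta_q\theta_*\rangle=\frac{g_{q^*}}{q!}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\phi$ be a bounded Borel function on $\R\sqcup\HH$. Repeat the proof of \eqref{debruijn} with a factor $1+\phi$ for each eigenvalue in $\R\sqcup\HH$. This gives
\[
\E\prod_\zeta(1+\phi(\zeta))=\Big\langle\exp\Big(\int_{\R\sqcup\HH}\phi\,\theta\psi+\frac12\iint\phi(x)\phi(y)w(x,y)\theta(x)\theta(y)\,dx\,dy\Big)\Big\rangle .
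\]
Taking the part of degree $s$ in $\phi$, we find
\[
\rho(\zeta_1,\dots,\zeta_s)=\sum_{\mathfrak m}\Big\langle\prod_{(i<j)\in\mathfrak m}w(\zeta_i,\zeta_j)\theta(\zeta_i)\theta(\zeta_j)\prod_{i\text{ free}}\theta(\zeta_i)\psi(\zeta_i)\Big\rangle,
\]
where $\mathfrak m$ runs over the matchings of $\{1,\dots,s\}$. Wick's formula says that $\langle\eta_1\cdots\eta_{2r}\rangle=\Pf\langle\eta_i\eta_j\rangle$ for elements $\eta_i$ of degree one. By this formula the sum is the expansion of the stated Pfaffian in the entries $-w(\zeta_i,\zeta_j)$. Their minus sign is cancelled when $\psi(\zeta_i)$ is moved past $\theta(\zeta_j)$.

Write $\Omega=\sum C_{pq}\theta_p\theta_q$, where $C_{pq}=\Omega_{pq}$, and where for odd $n$ we include the row $C_{*q}=-\gamma_q^2$. Every term of $e^\Omega$ contains equally many row and column generators, so two generators of the same kind have pairing zero. Since $\cB(e^\Omega)=\pm\det C$, logarithmic differentiation gives $\langle\theta_p\theta_q\rangle=(C^{-1})_{qp}$, also for $p=*$. The matrix $C$ is obtained from the orthogonal matrix of Lemma \ref{orthogonal} by multiplying each row or column of index $j\ne*$ by $\gamma_j^2/\sqrt{u_j}$. Inverting it, and using $u_j/\gamma_j^2=g_{j^*}/j!$, gives \eqref{pairings}.
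\end{proof}

\section{Applications}\label{s4}

We draw two consequences for large $n$, one for the real eigenvalues and one for the nonreal eigenvalues near the origin.

\subsection{The number of real eigenvalues}
Write $d=p-q$ and $\sigma=(p+q+3)/4$, and put
\begin{equation}\label{r}
r_{pq}=\frac{2\,\Gamma(\frac{p+q}2+1)^2}{\pi\gamma_p^2\gamma_q^2}
=\left(\frac{\Gamma(\sigma-\frac14)\,\Gamma(\sigma+\frac14)}{\Gamma(\sigma-\frac{d+1}4)\,\Gamma(\sigma+\frac{d+1}4)}\right)^2 .
\end{equation}
The second equality is the duplication formula. Let $L$ be the matrix with entries $M_{pq}(1-r_{pq})$. Put $T=LM^{\mathsf T}$, a square matrix of size $\lfloor n/2\rfloor$.

\begin{proposition}\label{generating}
The number $N_n$ of real eigenvalues of $AB$ satisfies $\E\,s^{\lfloor N_n/2\rfloor}=\det(1+(s-1)T)$. All the probabilities $\mathbb P(N_n=l)$ are rational.
\end{proposition}

\begin{proof}
Let $k$ be the number of eigenvalues in $\HH$. We obtain $\E s^k$ from \eqref{debruijn}, with $m=\delta$, by replacing $\omega$ with $s\omega$. Use \eqref{pair} and the integral $\int_0^\infty r^{j-1}K_0(2r)\,dr=\frac14\Gamma(j/2)^2$. They show that the middle term of \eqref{Omega} is $\sum r_{pq}\Omega_{pq}\theta_p\theta_q$. So $C_{pq}$ is multiplied by $1+(s-1)r_{pq}$, and the row $*$ is unchanged. By Lemma \ref{orthogonal} the quotient of the new and the old determinant is
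\[
\E s^k=\det\big(1+(s-1)(M-L)M^{\mathsf T}\big)=\det\big(1+(s-1)(1-T)\big).
\]
Since $\lfloor N_n/2\rfloor=\lfloor n/2\rfloor-k$, the formula follows. The numbers $r_{pq}$ and $u_j$ are rational, so $T$ is conjugate by $\diag(\sqrt{u_p})$ to a rational matrix.
\end{proof}

\begin{example}
For $n=2,3,4$ the generating polynomials are
\[
\frac{1+s}2,\qquad\frac{13+3s}{16},\qquad\frac{42+79s+7s^2}{128}.
\]
So the whole spectrum is real with probability $\frac12$, $\frac3{16}$ and $\frac7{128}$.
\end{example}

To estimate $T$ we compare $M$ with a Toeplitz matrix. We let $q$ run over all even integers, and we extend $M$ and $L$ by zero columns. Put
\[
H_{pq}=\frac2{\pi(p-q)}=\frac1\pi\int_{-\pi/2}^{\pi/2}(-i\sgn t)\,e^{i(p-q)t}\,dt .
\]
Let $\tilde H$ be the same matrix with $p$ running over all odd integers. It represents multiplication by a function of modulus one, between two orthonormal bases of $L^2([-\frac\pi2,\frac\pi2],dt/\pi)$. Hence $\tilde H$ is orthogonal.

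\begin{lemma}\label{estimates}
The following estimates hold with absolute constants.
\begin{enumerate}
\item[(i)] $\sum_{p,q}(M_{pq}-H_{pq})^2\le\sum_{p,q}|M_{pq}^2-H_{pq}^2|=O(\log^2n)$.
\item[(ii)] $r_{pq}=e^{-d^2/4p}+O(\min(1,|d|/p))$ for $q\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality holds because $M_{pq}H_{pq}\ge0$. By Stirling's formula,
\begin{equation}\label{stirling}
g_j=\sqrt{2/\pi}\,(j+1)^{\pm1/2}\big(1+O(1/(j+1))\big),
\end{equation}
with the plus sign for odd $j$. Fix $p$ and put $\nu=\min(p,p^*)+1$. For $|d|\le\nu/2$ we get $M_{pq}^2=H_{pq}^2(1+O(|d|/\nu))$. These $q$ contribute $O(\nu^{-1}\log2\nu)$ to the sum. Over the other $q$ the sum of $H_{pq}^2$ is $O(1/\nu)$. Both rows are unit vectors, so the sum of $M_{pq}^2$ over those $q$ is $O(\nu^{-1}\log2\nu)$. Now sum over $p$.

(ii) By \eqref{r},
\[
\log r_{pq}=-2\int_{1/4}^{|d+1|/4}\int_{\sigma-t}^{\sigma+t}(\log\Gamma)''(v)\,dv\,dt,\qquad\frac1v<(\log\Gamma)''(v)<\frac1v+\frac1{v^2}.
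\]
For $d=-1$ this is $O(1/p)$, as required. Let $d\ne-1$. Since $v<2\sigma$, we have
\[
\log r_{pq}\le-\frac{d(d+2)}{16\sigma}\le-\frac{d^2}{12(5p+|d|)}.
\]
If $|d|\ge\frac12p^{2/3}$, both $r_{pq}$ and $e^{-d^2/4p}$ are therefore $O(1/p)$. If $|d|<\frac12p^{2/3}$, the integrand is $(2/p)(1+O(|d|/p))$, and so
\[
\log r_{pq}=-\frac{d^2}{4p}+O\Big(\frac{|d|}p\Big(1+\frac{d^2}p\Big)\Big).
\]
The error term is bounded in this range. Exponentiating gives the claim.
\end{proof}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{traces}
We have $\|T\|=O(\log n)$ and $\|T\|_2^2=O(\sqrt n)$. Moreover
\[
\Tr T=\frac{2}{\pi^{3/2}}\sqrt n+O(\log^2n),\qquad\Tr T^2\sim\frac{2(2-\sqrt2)}{\pi^{3/2}}\sqrt n .
\]
\end{proposition}

\begin{proof}
For odd $p\in[1,n-1]$ and any odd integer $p'$ put
\[
G_{pp'}=\frac2\pi\int_0^{\pi/2}\erfc(t\sqrt p)\cos((p-p')t)\,dt .
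\]
Let $G_0$ be the square submatrix with $1\le p'\le n-1$. The trivial bound and two integrations by parts give
\begin{equation}\label{Gbound}
|G_{pp'}|\le\frac{C\sqrt p}{p+(p-p')^2}.
\end{equation}
The row sums of this bound are bounded. So are its column sums, as one sees by separating the terms with $|p-p'|\ge p/2$. Hence $\|G\|=O(1)$ by Schur's test. It also follows from \eqref{Gbound} that $\|G\|_2^2=O(\sqrt n)$.

Put $L'=G\tilde H$. By Parseval's identity and one integration by parts,
\[
L'_{pq}=\frac2\pi\int_0^{\pi/2}\erfc(t\sqrt p)\sin((p-q)t)\,dt=H_{pq}\big(1-e^{-d^2/4p}+O(e^{-p})\big).
\]
We have $\sum_qH_{pq}^2\min(1,|d|/p)=O(p^{-1}\log2p)$. So Lemma \ref{estimates} gives
\[
\|L-L'\|_2^2=O(\log^2n),\qquad\sum_{p,q}|L_{pq}M_{pq}-L'_{pq}H_{pq}|=O(\log^2n).
\]
Since $\tilde H$ is orthogonal, $L'H^{\mathsf T}=G_0$. Therefore $T-G_0=(L-L')M^{\mathsf T}+L'(M-H)^{\mathsf T}$, and we conclude that
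\[
\|T-G_0\|_2=O(\log n),\qquad\Tr T=\Tr G_0+O(\log^2n).
\]
This proves the two norm bounds, and it shows that $\Tr T^2=\Tr G_0^2+O(n^{1/4}\log n)$.

The diagonal entries are $G_{pp}=2\pi^{-3/2}p^{-1/2}+O(e^{-p})$, and the sum of $p^{-1/2}$ over odd $p<n$ is $\sqrt n+O(1)$. This gives $\Tr T$.

For the second trace put $\tau(\xi)=\frac2\pi\int_0^\infty\erfc(t)\cos(\xi t)\,dt$. If $p\to\infty$ and $(p-p')/\sqrt p\to\xi$, then both $\sqrt p\,G_{pp'}$ and $\sqrt p\,G_{p'p}$ tend to $\tau(\xi)$. By \eqref{Gbound} and the inequality $p'+(p-p')^2\ge p$, we have $|G_{pp'}G_{p'p}|\le C/(p+(p-p')^2)$. Hence $\sqrt p\,(G_0^2)_{pp}$ is bounded. By dominated convergence, uniformly for $p/n$ in compact subsets of $(0,1)$, it tends to
\[
\frac12\int_\R\tau(\xi)^2\,d\xi=\frac2\pi\int_0^\infty\erfc(t)^2\,dt=\frac{2(2-\sqrt2)}{\pi^{3/2}}.
\]
Summing over $p$ gives $\Tr T^2$.
\end{proof}

\begin{theorem}\label{clt}
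As $n\to\infty$ we have
\[
\E N_n=\frac4{\pi^{3/2}}\sqrt n+O(\log^2n),\qquad\Var N_n\sim\frac{8(\sqrt2-1)}{\pi^{3/2}}\sqrt n,
\]
and $(N_n-\E N_n)/\sqrt{\Var N_n}$ converges in law to a standard normal variable.
\end{theorem}

\begin{proof}
By Proposition \ref{generating}, the cumulant generating function of $\lfloor N_n/2\rfloor$ is
\[
\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(e^t-1)^j\Tr T^j
\]
for $t$ near $0$. So the mean is $\Tr T$ and the variance is $\Tr T-\Tr T^2$. Since $N_n\equiv n\pmod 2$, Proposition \ref{traces} gives the first two statements. For $j\ge2$ we have $|\Tr T^j|\le\|T\|^{j-2}\|T\|_2^2$. The $j$-th cumulant is therefore $O_j(\sqrt n\log^jn)$, which is $o(n^{j/4})$ for $j\ge3$. The limit follows by the method of moments.
\end{proof}

\subsection{A limit formula at the origin}
The matrix $AB$ has eigenvalues of order one near the origin, so no rescaling is needed there.

\begin{proposition}
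Put
\[
D(z,z')=\frac1\pi\int_0^\pi e^{(z+z')\cos t}\sin\big((z-z')\sin t\big)\,dt .
\]
As $n\to\infty$, the correlation functions of the eigenvalues of $AB$ in $\HH$ converge locally uniformly:
\[
\rho(z_1,\dots,z_s)\longrightarrow\prod_{j=1}^s\omega(z_j)\cdot\Pf\begin{pmatrix}D(z_i,z_j)&D(z_i,\bar z_j)\\ D(\bar z_i,z_j)&D(\bar z_i,\bar z_j)\end{pmatrix}_{1\le i,j\le s}.
\]
\end{proposition}

\begin{proof}
By \eqref{stirling}, $g_{p^*}g_{q^*}$ tends to $2/\pi$ for fixed $p$ and $q$, and it is at most $C\sqrt{1+|p-q|}$ for all $n$. By \eqref{pairings}, the function $\langle\theta(z)\theta(z')\rangle$ therefore converges locally uniformly on $\C^2$ to
\[
\frac2\pi\sum_{\substack{j,j'\ge0\\ j-j'\text{ odd}}}\frac{z^j{z'}^{j'}}{(j-j')\,j!\,j'!}
=\frac1\pi\int_0^\pi\sum_{j,j'\ge0}\frac{z^j{z'}^{j'}}{j!\,j'!}\sin((j-j')t)\,dt=D(z,z').
\]
Now apply Theorem \ref{correlations}.
\end{proof}

In particular, the limiting density of eigenvalues at $z=x+iy\in\HH$ is
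\[
\frac2{\pi^2}K_0(2|z|)\int_0^\pi e^{2x\cos t}\sinh(2y\sin t)\,dt .
\]
It vanishes linearly in $y$ for $x\neq0$. So the rotation invariance of the macroscopic law in \cite{BJW} fails on this scale.

\begin{thebibliography}{99}

\bibitem{AB} G.~Akemann and Z.~Burda.
Universal microscopic correlation functions for products of independent Ginibre matrices.
{\em J. Phys. A}, 45:465201, 2012.

\bibitem{APS} G.~Akemann, M.~J. Phillips, and H.-J. Sommers.
The chiral Gaussian two-matrix ensemble of real asymmetric matrices.
{\em J. Phys. A}, 43:085211, 2010.

\bibitem{BS} A.~Borodin and C.~D. Sinclair.
The Ginibre ensemble of real random matrices and its scaling limits.
{\em Comm. Math. Phys.}, 291:177--224, 2009.

\bibitem{deBruijn} N.~G. de~Bruijn.
On some multiple integrals involving determinants.
{\em J. Indian Math. Soc.}, 19:133--151, 1955.

\bibitem{BJW} Z.~Burda, R.~A. Janik, and B.~Waclaw.
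Spectrum of the product of independent random Gaussian matrices.
{\em Phys. Rev. E}, 81:041132, 2010.

\bibitem{Casselman} W.~Casselman.
Characters and Jacquet modules.
{\em Math. Ann.}, 230:101--105, 1977.

\bibitem{Clozel} L.~Clozel.
The fundamental lemma for stable base change.
{\em Duke Math. J.}, 61:255--302, 1990.

\bibitem{CMZ} R.~Coquereaux, C.~McSwiggen, and J.-B. Zuber.
On Horn's problem and its volume function.
{\em Comm. Math. Phys.}, 376:2409--2439, 2020.

\bibitem{DRW} A.~H. Dooley, J.~Repka, and N.~J. Wildberger.
Sums of adjoint orbits.
{\em Linear Multilinear Algebra}, 36:79--101, 1993.

\bibitem{Edelman} A.~Edelman.
The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law.
{\em J. Multivariate Anal.}, 60:203--232, 1997.

\bibitem{EKS} A.~Edelman, E.~Kostlan, and M.~Shub.
How many eigenvalues of a random matrix are real?
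{\em J. Amer. Math. Soc.}, 7:247--267, 1994.

\bibitem{FI} P.~J. Forrester and J.~R. Ipsen.
Real eigenvalue statistics for products of asymmetric real Gaussian matrices.
{\em Linear Algebra Appl.}, 510:259--290, 2016.

\bibitem{FIL} P.~J. Forrester, J.~R. Ipsen, and D.-Z. Liu.
Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra--Itzykson--Zuber integral.
{\em Ann. Henri Poincar\'e}, 19:1307--1348, 2018.

\bibitem{Kieburg} M.~Kieburg.
Products of complex rectangular and Hermitian random matrices.
arXiv:1908.09408, 2019.

\bibitem{KVZ} M.~Kieburg, J.~J.~M. Verbaarschot, and S.~Zafeiropoulos.
Eigenvalue density of the non-Hermitian Wilson Dirac operator.
{\em Phys. Rev. Lett.}, 108:022001, 2012.

\bibitem{Klyachko} A.~A. Klyachko.
Random walks on symmetric spaces and inequalities for matrix spectra.
{\em Linear Algebra Appl.}, 319:37--59, 2000.

\bibitem{Kret} A.~Kret.
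The basic stratum of some simple Shimura varieties.
{\em Math. Ann.}, 356:487--518, 2013.

\bibitem{Mehl} C.~Mehl.
Anti-triangular and anti-$m$-Hessenberg forms for Hermitian matrices and pencils.
{\em Linear Algebra Appl.}, 317:143--176, 2000.

\bibitem{Simm} N.~Simm.
On the real spectrum of a product of Gaussian random matrices.
arXiv:1701.09176, 2017.

\bibitem{Wallach} N.~R. Wallach.
{\em Real reductive groups I}.
Academic Press, Boston, 1988.

\bibitem{Xiao} Z.~Xiao, K.~Kawabata, X.~Luo, T.~Ohtsuki, and R.~Shindou.
Level statistics of real eigenvalues in non-Hermitian systems.
{\em Phys. Rev. Research}, 4:043196, 2022.

\bibitem{ZKF} J.~Zhang, M.~Kieburg, and P.~J. Forrester.
Harmonic analysis for rank-1 randomised Horn problems.
arXiv:1911.11316, 2019.

\bibitem{Zuber} J.-B. Zuber.
Horn's problem and Harish-Chandra's integrals. Probability density functions.
{\em Ann. Inst. Henri Poincar\'e D}, 5:309--338, 2018.

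\end{thebibliography}

\end{document}
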